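# The Exact Trade-off between Rounds and Load in Parallel Balls-into-Bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how evenly $n$ balls can be spread over $n$ anonymous bins in a given number of communication rounds. Lenzen and Wattenhofer proved that with $O(n)$ messages, maximum load $L$ requires $(1-o(1))\log^*n-\log^*L$ rounds. We settle the trade-off for each individual number of rounds. If the balls may probe $kn$ random bins in total, for a constant $k>1$, the optimal maximum load after $r\ge2$ rounds is
$$(1+o(1))\,\frac{\ln^{(r)}n}{\lfloor k\rfloor\,\ln^{(r+1)}n},$$
uniformly in $r$ as long as $\ln^{(r)}n\to\infty$. For all $L\ge2$ and all $k$ above a constant, both possibly growing with $n$, the optimal number of rounds is $\log^*n-\log^*(kL)\pm O(1)$.

The lower bounds permit unbounded messages, node identities, shared randomness, and forwarding of bin addresses. Without forwarding, we show that no linear message bound is needed: $\log^*n-\log^*L-O(1)$ rounds are necessary even if every ball contacts $n^{\Omega(1/\log^*n)}$ bins.

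## 1 Introduction

When many clients choose among many servers at once, three costs compete: the time spent negotiating, the number of messages, and the load of the busiest server. The parallel balls-into-bins problem of Adler et al. [1] isolates this conflict. There are $n$ balls and $n$ bins, a ball can initially reach bins only at random, and after a few rounds every ball must commit to a bin.

Lenzen and Wattenhofer [10, 11] showed that with $O(n)$ messages, constant load takes $(1\pm o(1))\log^*n$ rounds. However, each round changes the achievable load by an exponentiation. A small uncertainty about the number of rounds is therefore a large uncertainty about the load. For $r$ rounds, their calculation places the optimal load between roughly $\ln^{(r+\log^*r+O(1))}n$ and $\ln^{(r-O(1))}n$, where $\ln^{(r)}$ is the $r$-fold logarithm.

In this paper, we close this gap. Call a contact with a new random bin a *probe*, and allow $kn$ probes. For constant $k>1$ and $r\ge2$, we prove that the optimal load $L$ satisfies
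$$\lfloor k\rfloor\,L\ln L=\ln^{(r)}n\pm O(L),$$
with constants independent of $r$. We also find the optimal number of rounds, up to an additive constant, when $k$ and $L$ are arbitrary. Both results are stated in Theorem 5.13. In particular, constant load with $O(n)$ messages takes $\log^*n\pm O(1)$ rounds.

The main work is the lower bound. We run the algorithm on a tree in which each bin has $L+1$ neighbors. Balls may commit to distant bins, but the resulting flow of balls yields a sinkless orientation wherever the load is at most $L$. Round elimination then shows that the algorithm either probes heavily or overloads a bin, with probabilities that we can control. Finally, we find many copies of the responsible subtrees in the real execution.

The speed-up from a larger $k$ relies on balls passing bin addresses to each other. We prove that this is unavoidable (Theorem 6.3). Without forwarding, even $n^{1+\Omega(1/\log^*n)}$ evenly spread probes save only a constant number of rounds.

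## 2 Related Work

One random choice per ball gives maximum load $(1+o(1))\ln n/\ln\ln n$ [7], and two sequential choices give $O(\log\log n)$ [3]. Adler et al. [1] and Stemann [13] studied parallel algorithms that fix their candidate bins in advance. For a constant number of rounds, their loads remain $(\log n)^{\Omega(1)}$. Adaptivity only becomes available in the second round, which is why we assume $r\ge2$.

The closest work is that of Lenzen and Wattenhofer [10, 11], whose lower bound is, to our knowledge, the best previous one for adaptive algorithms. The report [10] proves it for $\operatorname{polylog}n$ messages per node and sketches an extension to $\lambda n$ messages per node, $\lambda<1$. It also observes that some such limit is necessary, since a leader could otherwise contact all bins. A further extension sketched there lets bins initiate contacts; we do not treat that variant. Table 1 compares the results.

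| result | probes | rounds | maximum load |
|---|---|---|---|
| algorithm [10] | $O(n)$ | $\log^*n+O(1)$ | $2$ |
| algorithm [10] | $O(n)$ | $r+O(1)$ | $\frac{\log^{(r)}n}{\log^{(r+1)}n}+r+O(1)$ |
| algorithm [10] | $O(kn)$, $k=O(\log n)$ | $\log^*n-\log^*k+O(1)$ | $O(1)$ |
| lower bound [10, 11] | $O(n)$ | $(1-o(1))\log^*n-\log^*L$ | $L$ |
| Theorem 5.13(a), tight | $kn$, $k>1$ fixed | exactly $r\ge2$ | $\frac{(1+o(1))\ln^{(r)}n}{\lfloor k\rfloor\ln^{(r+1)}n}$ |
| Theorem 5.13(b), tight | $kn$, $k\ge k_0$ | $\log^*n-\log^*(kL)\pm O(1)$ | $L\ge2$ |

*Table 1: Bounds for adaptive algorithms with anonymous bins.*

Bertrand and Lenzen [5] analyzed concrete algorithms with few rounds and introduced ranked requests. Lenzen, Parter, and Yogev [9] treated the case of many more balls than bins. Our algorithms refine those of [10]: the tower-like growth of the number of requests, the generous first round, and the use of coordinators all come from there. A footnote in [10] already notes that load $(1+o(1))\log\log n/\log\log\log n$ is achievable for $r=2$. Our urgent requests are a form of the ranks of [5].

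Our lower bound borrows from [10] the idea of a tree with one layer of edges per round. That proof grows trees of the full final depth from the first round on, with bin degrees exceeding ball degrees by a factor of $2L$. We use bin degree $L+1$ in all layers, and in each round we pay only for the part of the tree that a ball has seen so far.

The tool that permits this is the round elimination argument of Brandt et al. [6] for sinkless orientation. See [4] for a bipartite formulation and Marks [12] for a related argument on free products of groups. Section 6 also uses the mass transport principle [2]. The elimination step there has a loss independent of the degree; Khoury and Schild [8] pursued a similar aim for matchings.

Section 3 collects tools. Section 4 gives the model and the algorithms, Section 5 proves the lower bound, and Section 6 treats algorithms without address forwarding.

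## 3 Preliminary Statements

We write $\log^*x$ for the least $i$ with $\ln^{(i)}x\le1$. Another base changes this by $O(1)$. Throughout, $n$ is sufficiently large.

**Definition 3.1 (With high probability).** An event holds *w.h.p.* if its probability is at least $1-n^{-c}$, where $c>0$ is an arbitrary fixed constant.

**Theorem 3.2 (Azuma's inequality).** If $D_1,\dots,D_T$ are martingale differences with $|D_t|\le c_t$, then
$$P\Big[\Big|\sum_tD_t\Big|>a\Big]\le2\exp\Big(-\frac{a^2}{2\sum_tc_t^2}\Big).$$

Applying this to the Doob martingale gives the form we use most.

**Corollary 3.3.** Let $X$ be a function of at most $n$ independent variables, each of which can change $X$ by at most $\operatorname{polylog}n$. Then $|X-E[X]|\le n^{2/3}$, except with probability $\exp(-n^{1/3-o(1)})$.

## 4 Upper Bounds

### 4.1 Model

We use the acquaintance model of [10]. Every ball has an independent, uniformly random bijection between its *ports* $1,\dots,n$ and the bins. The first use of a port is a *probe*. Unused ports are interchangeable, so we assume that they are probed in increasing order. Each bin has an *address*. A round has two steps:

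1. Balls send messages through ports or to addresses they know.
2. Bins send messages to balls that have contacted them so far.

At the end of a round, a ball learns the addresses of the bins it probed. Addresses can be *forwarded* in messages, but they cannot be guessed. After the last round, each ball commits to a known address or to its next unused port. This step counts neither as a round nor as a probe.

Messages may have any size. Nodes may have identities, which bins see on incoming messages. They may use private and shared random bits that are independent of the ports.

Fix a constant $\lambda\in(0,1)$. All implicit constants may depend on $\lambda$ and $c$.

**Definition 4.1 (Budget).** An execution *respects budget $k$* if it has at most $kn$ probes in total and at most $\lambda n$ probes per ball. An *$(r,k,L)$-algorithm* runs for $r$ rounds, and w.h.p. it respects budget $k$ and has maximum load at most $L$.

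Only probes are charged, which strengthens the lower bounds. Our algorithms send $O(kn)$ messages altogether.

### 4.2 Basic Algorithm

We begin with a routine $\mathcal A_f(t)$ that places a small number of leftover balls in $t$ rounds. Put $K_j:=\ln^{(t-j+1)}n$, so that $K_{j+1}=e^{K_j}$ and $K_t=\ln n$. Round $j$ is as follows.

1. Each unplaced ball sends requests through $\lceil(c+2)K_j\rceil$ new ports.
2. Each bin that receives requests of $\mathcal A_f$ for the first time accepts one of them.
3. Each accepted ball is placed in a bin that accepted it.

**Lemma 4.2.** Suppose that $K_1$ and $1/\delta$ exceed a sufficiently large constant, at most $\delta n/K_1$ balls are unplaced, and no ball has made more than $\ln^2n$ probes. Then w.h.p. $\mathcal A_f(t)$ places all balls with $O((\delta+1/K_1)n)$ probes. It adds at most one ball to each bin.

**Proof.** Assume that the routine makes at most $n/10$ probes in its rounds $1,\dots,j$. Call a ball *unlucky* if each bin it probes in round $j$ is also probed by another ball during these rounds. Any other participating ball is accepted. Given the past and all other probes, a ball is unlucky with probability at most $9^{-(c+2)K_j}$.

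For $j=t$, a union bound shows that w.h.p. no ball is unlucky. For $j<t$, the probability is at most $K_{j+1}^{-2}$. The probes of one ball change the number of unlucky balls by $O(\log n)$. By Corollary 3.3, at most $2n/K_{j+1}^2$ balls remain, and they make $O(n/K_{j+1})$ probes in the next round.

The first round has $O(\delta n)$ probes. The total thus stays within $O((\delta+1/K_1)n)\le n/10$, which justifies the assumption inductively. $\square$

Now fix $k>1$, and let $d:=\lfloor k\rfloor$ and $\ell:=\ln^{(r)}n$. Let $h$ be the least positive integer with
$$(ed/h)^{dh}\le\varepsilon:=e^{-\ell}\ell^{-d-1}.$$
Algorithm $\mathcal A(r,k)$ is as follows.

1. With probability $\ell^{-d}$, a ball sends a single *urgent* request. Otherwise it sends $d$ ordinary requests.
2. Each bin accepts up to $h$ requests, urgent ones first. Each accepted ball is placed in a bin that accepted it.
3. The remaining balls run $\mathcal A_f(r-1)$.

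The urgent balls save probes for Step 3, which matters when $k$ is an integer.

**Theorem 4.3.** Let $k>1$ be fixed, let $r\ge2$, and let $\ell=\ln^{(r)}n$ exceed a sufficiently large constant. Then $\mathcal A(r,k)$ is an $(r,k,L)$-algorithm for some $L$ with $\lfloor k\rfloor L\ln L\le\ell+O(L)$. It forwards no addresses and makes $O(\log n)$ probes per ball.

**Proof.** The load is at most $L:=h+1$. For large $\ell$ we have $\ln\ell\le h\le\ell-1$, and the minimality of $h$ gives $dL\ln L\le\ell+O(L)$.

Call an ordinary request *crowded* if its bin receives at least $h$ other requests. Call an urgent request crowded if its bin receives at least $h$ other urgent requests. A ball remains only if all its requests are crowded.

Any ball probes $j$ given bins with probability at most $(d/n)^j$. Hence all requests of an ordinary ball are crowded with probability at most
$$\binom nh^d(d/n)^{dh}\le(ed/h)^{dh}\le\varepsilon.$$
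For an urgent ball, the probability is at most $\binom nh(\ell^{-d}/n)^h\le\ell^{-dh}\le\varepsilon$.

One ball changes the number of such balls by at most $2dh+1$, and $1/\varepsilon\le\operatorname{polylog}n$. By Corollary 3.3, at most $2\varepsilon n$ balls remain. Lemma 4.2 applies with $K_1=e^\ell$ and $\delta=2\ell^{-d-1}$, so Step 3 succeeds with $O(n\ell^{-d-1})$ probes.

W.h.p., Step 1 uses at most $dn-(d-1)n\ell^{-d}/2$ probes. The total is therefore at most $dn$ if $d\ge2$, and $n+O(n/\ell^2)\le kn$ if $d=1$. $\square$

### 4.3 Variations

A large budget can replace a large load. For an integer $w\le\ln n$, the following routine $\mathcal A_c(w)$ takes two rounds.

1. With probability $1/w$, a ball becomes a *coordinator* and probes $w^2$ bins. Otherwise it sends one request.
2. Each bin probed by coordinators joins the *group* of a random one of them. It reports its address and its number of requests.
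3. Each coordinator assigns as many requests of its group as possible to distinct bins of the group.
4. The assigned addresses are forwarded to the balls through the bins that hold their requests.

**Lemma 4.4.** If $w$ exceeds a sufficiently large constant, then w.h.p. $\mathcal A_c(w)$ makes at most $(2w+1)n$ probes and places all but $2n/\sqrt w$ balls, with at most one per bin.

**Proof.** A bin joins no group with probability $(1-w/n)^n\le e^{-w}$. By Corollary 3.3, there are at most $2n/w$ coordinators and at most $n/w$ bins without a group. This gives the bound on probes.

Condition on the groups, and let $g_1,g_2,\dots$ be their sizes. The number of requests in group $i$ is binomial, with mean and variance at most $g_i$. Its expected excess over $g_i$ is thus at most $\sqrt{g_i}$. By Cauchy–Schwarz, the expected number of unplaced balls is at most
$$\sum_i\sqrt{g_i}+3n/w\le n\sqrt{2/w}+3n/w.$$
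Corollary 3.3 completes the proof. $\square$

**Corollary 4.5.** There is a constant $k_0$ such that for all $k\ge k_0$ and $L\ge2$, an $(r,k,L)$-algorithm exists with
$$r\le\max\{\log^*n-\log^*(kL),0\}+O(1).$$
For $k=k_0$, it forwards no addresses and w.h.p. makes $O(\log n)$ probes per ball.

**Proof.** Lenzen and Wattenhofer [10, 11] give an algorithm without forwarding that w.h.p. achieves load two in $\log^*n+O(1)$ rounds, with $O(n)$ messages in total and $O(\log n)$ per ball. It determines $k_0\ge2$ and covers the case that $k$ and $L$ are bounded. So let $\max\{k,L\}$ be large, and note that $\log^*(kL)=\log^*\max\{k,L\}+O(1)$.

If $L\ge k$, take the least $r\ge2$ with $\ell=\ln^{(r)}n\le L$. Then $\ell\ge\min\{\ln L,\ln\ln n\}$ is large, and $\mathcal A(r,2)$ has load at most $\ell$.

If $k>L$, run $\mathcal A_c(w)$ with $w:=\lfloor\min\{k/3,\ln n\}\rfloor$. Then run $\mathcal A_f(t)$ for the least $t$ with $\ln^{(t)}n\le w^{1/4}$. Lemma 4.2 applies with $K_1>(\ln w)/4$ and $\delta=2w^{-1/4}$. There are at most $(2w+2)n\le kn$ probes, and the load is at most two. $\square$

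## 5 Lower Bound

We first define a simulation of the algorithm on a tree. We then show that the simulation must go wrong with noticeable probability, and transfer this to the real execution.

### 5.1 Definitions

Fix an algorithm with $r\ge2$ rounds, a budget $k\ge1$, a load $L\ge1$, and an integer $d>k-1$. Put
$$q:=L+1,\qquad\gamma:=1-\frac{k}{d+1}.$$
We condition on all randomness except the balls' ports, so each node runs a deterministic program. The *state* of a ball consists of its identity and its history.

Let $A$ be the set of balls that make at most $d$ probes in round 1. If $|A|<\gamma n$, the first round already violates the budget. We therefore assume $|A|\ge\gamma n$.

Let $H_i$ be the graph of the probes made in rounds $1,\dots,i$. Put $\rho_0:=1$ and $\rho_i:=3^{i-1}$ for $i\ge1$.

**Lemma 5.1.** In $H_i$, every bin that a ball has contacted by round $i$ is within distance $\rho_{i-1}$ of it. Every bin whose address it knows after round $i$ is within distance $\rho_i$.

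**Proof.** No address is forwarded in round 1, so the claim holds for $i=1$. In round $i\ge2$, a ball contacts only bins that it probes or already knows. A forwarded address reaches it from a bin it has contacted. That bin obtained it from a ball that contacted the bin and knew the address after round $i-1$. Each of these three distances is at most $\rho_{i-1}$. $\square$

The tree depends on integers $d=\Delta_1<\Delta_2<\dots<\Delta_r$, chosen in Definition 5.5.

**Definition 5.2 (Labeled tree).** Let $\mathcal T$ be the infinite bipartite tree in which each ball has one edge of each *color* $1,\dots,\Delta_r$, and each bin has $q$ edges, all of the same color. Let $G_i$ be the subgraph formed by the colors up to $\Delta_i$. Nodes receive independent uniform *labels*: each ball gets an element of $A$, and each bin gets a real bin.

Since forwarded addresses create shortcuts, one round corresponds to several *phases* of communication along edges of $\mathcal T$. Put
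$$s_0:=0,\qquad s_i:=s_{i-1}+\rho_{i-1},\qquad S:=s_r+(\rho_r-1)/2=3^{r-1}.$$
Note that $s_1=1$ and $s_2=2$. Let $a_0:=0$, let $a_s:=\Delta_i$ for $s_{i-1}<s\le s_i$, and let $a_s:=\Delta_r$ for $s>s_r$. Edges and bins of color at most $a_s$ are *active* in phase $s$.

**Definition 5.3 (Views).** For a ball $b$, let $V_0(b):=\{b\}$. For $s\ge1$ and active bins $v$, let
$$U_s(v):=\{v\}\cup\bigcup_{b\sim v}V_{s-1}(b),\qquad V_s(b):=\bigcup_{v\sim b\text{ active}}U_s(v).$$

Views are finite subtrees. We simulate the algorithm only where it stays within the colors available to it.

**Definition 5.4 (Clean nodes).** Every ball is *clean* in phase 0 and has the initial state of its label. In phase $s\in\{1,\dots,s_r\}$, an active bin is clean if all its balls were clean in phase $s-1$. A ball is *ready* if all its active bins are clean. A ready ball $b$ is clean unless it *drops out*, which happens exactly if $s=s_i$ for some $i$ and

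- (i) two nodes of $V_s(b)$ have the same label, or
- (ii) $i<r$, and the state of $b$ after round $i$ makes it reach a total of at least $\Delta_{i+1}$ probes in round $i+1$.

In phases $s>s_r$, all bins are clean, and a ball is clean if it was clean in phase $s_r$.

The state in (ii) is defined inductively. Let $B_i(b)$ be the set of nodes within distance $2\rho_{i-1}$ of $b$ in $G_i$. If $b$ is ready in phase $s_i$, all balls in $B_i(b)$ were clean in phase $s_{i-1}$. They thus have states after round $i-1$, and use no port beyond $\Delta_i$ through round $i$.

If (i) does not apply, we let these balls perform round $i$. Port $j$ leads along the edge of color $j$, and each bin runs the program of its label. The proof of Lemma 5.1 applies with $G_i$ in place of $H_i$, so the bins contacted by $b$ are contacted only from $B_i(b)$. This defines the state of $b$ after round $i$ as a function of the labels on $V_{s_i}(b)$. All addresses in this state belong to bins of $V_{s_i}(b)$.

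A ball that is clean in phase $s_r$ has made fewer than $\Delta_r$ probes, so its next unused port also exists in $\mathcal T$. It therefore commits to a bin of its view within distance $\rho_r$. A bin is *overloaded* if at least $q$ such balls commit to it.

**Definition 5.5 (Parameters).** Let $m_s:=a_s$, except that $m_3:=d+1$ if $r=2$. Let $N_i:=|V_{s_i}(b)|$. Starting from $\eta_0:=1/2$, define
$$\theta_s:=\Big(\frac{\eta_s}{4a_{s+1}}\Big)^{q+1},\qquad\eta_{s+1}:=\theta_s^{\,m_{s+1}+1},$$
$$\Lambda(N):=N\Big(\ln\frac N\gamma+\frac{6k}{1-\lambda}\Big),\qquad\Delta_{i+1}:=\Big\lceil\frac{5k\,e^{\Lambda(N_i)}}{\eta_{s_i}}\Big\rceil.$$

The recursion is well founded, because $N_i$ and $\eta_{s_i}$ depend only on $\Delta_1,\dots,\Delta_i$. Also, $\Delta_{i+1}>N_i>\Delta_i$.

**Definition 5.6 (Copies).** An injective labeling $\psi$ of a finite subtree $W$ is a *copy* if, for each edge $bv$ of $W$ with color $j$, port $j$ of $\psi(b)$ leads to $\psi(v)$. The copy is *undisturbed* if every probe of a bin of $\psi(W)$ in the real execution uses one of these ports.

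### 5.2 Proof

Round elimination needs the neighbors of a node to be independent, given what the node has seen.

**Lemma 5.7.** Given the labels on $V_{s-1}(b)$, the labelings of the sets $U_s(v)$ for active $v\sim b$ are independent. Given the labels on $U_s(v)$, the labelings of the sets $V_s(b)$ for $b\sim v$ are independent. If $v$ is not active in phase $s$, the latter sets are disjoint.

**Proof.** The last claim holds because $V_s(b)$ is connected by active edges. For the others, let $bv$ be an active edge, which splits $\mathcal T$ into two sides. It suffices to show that $U_s(v)\setminus V_{s-1}(b)$ lies on the side of $v$, and that $V_s(b)\setminus U_s(v)$ lies on the side of $b$. We use induction on $s$.

Let $b'\ne b$ be a neighbor of $v$, and let $y\in V_{s-1}(b')$ lie on the side of $b$. Then $v$ was active in phase $s-1$. The second statement for the edge $b'v$ gives $y\in U_{s-1}(v)\subseteq V_{s-1}(b)$. This proves the first statement.

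Now let $v'\ne v$ be an active neighbor of $b$, and let $y\in U_s(v')$ lie on the side of $v$. The first statement for $bv'$ gives $y\in V_{s-1}(b)\subseteq U_s(v)$. This proves the second. $\square$

The next lemma is the core of the argument. It never conditions on cleanness. Nodes that are not clean simply claim no edge, so the labels keep their product distribution.

**Lemma 5.8.** Either a ball drops out in some phase $s$ with probability more than $\eta_s$, or some bin is overloaded with probability more than $\theta_S$.

**Proof.** Assume that neither holds.

*The flow.* Each ball that is clean in phase $s_r$ sends one unit of flow along the path to its chosen bin. Let $\varphi(bv)\in\mathbb Z$ be the net flow from ball $b$ to the adjacent bin $v$. A path through $b$ starts within distance $\rho_r-1$ of $b$, so $\varphi(bv)$ is determined by the labels on $V_S(b)$.

A clean ball has net outflow 1, so one of its edges has $\varphi\ge1$. A bin that is not overloaded has net inflow less than $q$, so one of its $q$ edges has $\varphi\le0$.

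*Claims.* In phase $S+1$, a bin *claims* its edges with $\varphi\le0$. In phase $S$, a clean ball claims its edges with $\varphi\ge1$. Earlier claims are defined backwards, where conditioning on a view means conditioning on its labels.

- In phase $s\in\{1,\dots,S\}$, an active bin $v$ claims $bv$ if it is clean and $P[b\text{ claims }bv\text{ in phase }s\mid U_s(v)]\le\eta_s$.
- In phase $s\in\{0,\dots,S-1\}$, a ball $b$ claims an edge $bv$ of color at most $a_{s+1}$ if it is clean and $P[v\text{ claims }bv\text{ in phase }s+1\mid V_s(b)]\le\theta_s$.

Thus, for each edge and each $s\le S$,
$$P[\text{both ends claim it in phase }s]\le\eta_s,\tag{1}$$
$$P[\text{its ball claims it in phase }s\text{ and its bin in phase }s+1]\le\theta_s.\tag{2}$$

All definitions are invariant under the color-preserving automorphisms of $\mathcal T$, which act transitively on the balls. Let $f_s$ be the probability that a ball is clean in phase $s$ and claims no edge of color at most $a_s$. Let $g_s$ be the maximum, over active bins, of the probability of being clean in phase $s$ and claiming nothing. We have shown that $f_S=0$ and $g_{S+1}\le\theta_S$.

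*Bins.* Let $v$ be active in phase $s+1$. If all its balls claim their edges to $v$ in phase $s$, then $v$ is clean in phase $s+1$. It then claims nothing or causes an event of type (2). Hence
$$P[\text{all }q\text{ balls claim their edges to }v\text{ in phase }s]\le g_{s+1}+q\theta_s.\tag{3}$$
If $v$ is active and clean in phase $s$ but claims nothing, Lemma 5.7 gives this event conditional probability at least $\eta_s^q$. Therefore
$$g_s\le(g_{s+1}+q\theta_s)/\eta_s^q.\tag{4}$$
If instead $v$ first becomes active in phase $s+1$, the $q$ claims in (3) are independent and equally likely. Each then has probability at most $(g_{s+1}+q\theta_s)^{1/q}$.

*Balls.* Let $s<S$, $a:=a_{s+1}$, and $m:=m_{s+1}$. Suppose that $b$ is clean in phase $s$ and claims no edge at all. Given $V_s(b)$, each of its $a$ bins active in phase $s+1$ claims the edge to $b$ with probability more than $\theta_s$. By Lemma 5.7, all of them do so with probability at least $\theta_s^a$.

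In the exceptional case $r=s=2$, this improves to $\theta_s^{d+1}$. Indeed, flow paths then have length 1 or 3, and a third edge was probed in round 1, so it has color at most $d$. Hence an edge $bv$ of larger color has $\varphi(bv)\le0$, unless it starts the path of $b$ itself. That path is determined by $V_2(b)\subseteq U_3(v)$. So all but at most $d+1$ of the bins claim their edge to $b$ with certainty.

In all cases, the $a$ bins all claim their edges to $b$ with conditional probability at least $\theta_s^m$. If they do, they are clean. In phase $s+1$, the ball then drops out, or is counted by $f_{s+1}$, or causes an event of type (1). Adding the probability that $b$ claims an edge of color above $a_s$ in phase $s$, we obtain
$$f_s\le\frac{f_{s+1}+(a+1)\eta_{s+1}}{\theta_s^m}+a\,(g_{s+1}+q\theta_s)^{1/q}.\tag{5}$$

*Conclusion.* We show by downward induction that $f_s\le\eta_s$ and $g_{s+1}\le\theta_s$. This holds for $s=S$. For $s<S$, inequality (4) gives
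$$g_{s+1}\le(q+1)\theta_{s+1}/\eta_{s+1}^q\le\eta_{s+1}\le\theta_s.$$
Since $(q+1)^{1/q}\le2$, inequality (5) then gives
$$f_s\le(a+2)\theta_s+2a\,\theta_s^{1/q}\le\eta_s/2+\eta_s/2.$$
In particular, $f_0\le1/2$. But all balls are clean in phase 0 and $a_0=0$, so $f_0=1$, a contradiction. $\square$

We turn to the real execution. Balls on the boundary of a copy may behave arbitrarily, but this does not reach the interior in time.

**Lemma 5.9.** Let $\psi$ be an undisturbed copy of $W$. Suppose that $V_{s_i}(b)\subseteq W$ and that $b$ is ready in phase $s_i$ under $\psi$. Then the real state of $\psi(b)$ after round $i$ is the simulated state of $b$.

**Proof.** By induction on $i$, the images of the balls in $B_i(b)$ have their simulated states after round $i-1$. So they use only ports up to $\Delta_i$ through round $i$.

Follow a path of length at most $2\rho_{i-1}$ from $\psi(b)$ in $H_i$. From a ball, it continues along the image of an edge of $G_i$, by the previous paragraph. From a bin it does so too, since the copy is undisturbed. The path therefore stays in $\psi(B_i(b))$.

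By Lemma 5.1, this set contains all bins that $\psi(b)$ has contacted and all balls that have contacted them. These bins thus receive exactly their simulated messages, and send $\psi(b)$ the simulated answers. $\square$

Next, we show that no algorithm within its budget can prevent undisturbed copies.

**Lemma 5.10.** Let $W$ be a subtree with $N\ge2$ nodes and colors at most $n$. Let $\mathcal E$ be a set of injective labelings of $W$ with probability at least $p$, and suppose that $\mu:=p\,e^{-\Lambda(N)}\ge n^{-1/4}$. With probability at least $1-\exp(-n^{1/4})$, the execution violates budget $k$ or contains at least $\mu n/2$ disjoint undisturbed copies from $\mathcal E$.

**Proof.** The assumption implies $N\le\ln n$. For the analysis, give each ball of $A$ an independent uniform *role* among the $N$ nodes of $W$. If the role is a ball $b$, expose the ports corresponding to the edges of $W$ at $b$.

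Let $X$ count the copies $\psi\in\mathcal E$ such that each ball $\psi(b)$ has role $b$ and no other exposed port leads to a bin of $\psi(W)$. Each such copy is a component of the exposed graph, and the roles on this component determine $\psi$. These copies are therefore disjoint.

Let $W$ have $\nu$ bins, so that $|\mathcal E|\ge p(\gamma n)^{N-\nu}n^\nu$. For a given $\psi$, the roles are right with probability at least $N^{-N}$. The $N-1$ ports are then right with probability at least $n^{-(N-1)}$. Every other ball exposes fewer than one port in expectation, so it independently hits $\psi(W)$ with probability at most $N/n$. Hence
$$E[X]\ge pn(\gamma/N)^N(1-N/n)^n\ge pn(\gamma/N)^Ne^{-2N}.$$
The role and exposed ports of one ball change $X$ by at most $N$. By Corollary 3.3, we may assume $X\ge E[X]-n^{2/3}$.

Now run the algorithm, revealing the other ports one at a time as they are probed. Stop before the budget is violated. There are at most $T:=\lfloor kn\rfloor$ such steps, and we pad with empty steps to exactly $T$. Each revealed port is uniform over at least $(1-\lambda)n-N$ bins. It thus hits a given copy with conditional probability at most
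$$\kappa:=\frac{2N}{(1-\lambda)n}.$$

Let $Y_t$ be the number of the $X$ copies that have not been hit after $t$ steps. Let $D_t:=Y_t-E[Y_t\mid\text{the past}]$. Since the copies are disjoint, $|D_t|\le1$. Moreover, $Y_t\ge(1-\kappa)Y_{t-1}+D_t$, and therefore
$$Y_T\ge(1-\kappa)^TX+\sum_{t=1}^T(1-\kappa)^{T-t}D_t.$$
The squared coefficients in the sum add up to at most $1/\kappa\le n$. By Theorem 3.2, the sum is at least $-n^{2/3}$, except with probability $2\exp(-n^{1/3}/2)$.

Finally, $(1-\kappa)^T\ge e^{-4kN/(1-\lambda)}$, so $Y_T\ge\mu n-2n^{2/3}\ge\mu n/2$. If the execution respects the budget, these copies are undisturbed. $\square$

It remains to check that the subtrees we need are small enough. Put
$$M:=(q\Delta_r)^S,\qquad p_0:=\theta_SM^{-q}/2,\qquad Z:=\ln(1/p_0)+\Lambda(qN_r).$$

**Lemma 5.11.** Let $x:=\ln\Delta_2$. There is an absolute constant $C_0$ such that $\ln^{(r)}n\ge x+C_0\ln x$ implies $Z\le(\ln n)/4$.

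**Proof.** We have $N_1=dq+1$ and $x\ge\Lambda(N_1)+\ln(1/\eta_1)$. Hence each of $k$, $d$, $q$, $N_1$, and $\ln(1/\eta_1)$ is at most $x$, and $\Lambda(N)\le N(\ln N+x)$. With $y_s:=\ln(1/\eta_s)$, the definitions give
$$\ln(1/\theta_s)=(q+1)\big(y_s+\ln(4a_{s+1})\big),$$
$$y_{s+1}=(m_{s+1}+1)\ln(1/\theta_s),\qquad|V_{s+1}(b)|\le2qa_{s+1}|V_s(b)|.$$
In particular, $y_2$ and $N_2$ are $O(x^2e^x)$. If $r=2$, then $S=3$ and $m_3=d+1$. Thus $Z=O(x^5e^x)$, and the claim follows.

Let $r\ge3$. Write $x_i:=\ln\Delta_i$ for $3\le i\le r$, and $x_{r+1}:=4Z$. By the above, $x_3=O(x^3e^x)$. As long as $a_{s+1}\le\Delta_i$, one phase multiplies $y_s$ and $|V_s(b)|$ by at most $\Delta_i^{O(1)}$. Since $s_i\le3^i$ and $S\le3^r$, there is an absolute constant $C\ge1$ with
$$x_{i+1}\le\exp(C3^ix_i)\qquad(3\le i\le r).$$
Put $z_i:=C3^{i+1}x_i\ge81$. Then $z_{i+1}\le3z_ie^{z_i/3}\le e^{z_i}$. Writing $\exp^{(j)}$ for the $j$-fold exponential, we conclude that
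$$4Z\le z_{r+1}\le\exp^{(r-2)}(z_3)\le\exp^{(r-1)}(x+C_0\ln x)\le\ln n.\qquad\square$$

We can now prove the lower bound.

**Theorem 5.12.** Let $r\ge2$, $k\ge1$, and $L\ge1$. Suppose that
$$\ln^{(r)}n\ge\lfloor k\rfloor L\ln L+C_kL\qquad\text{or}\qquad\ln^{(r)}n\ge C(kL)^3,$$
where $C_k$ is a suitable constant depending only on $k$ and $\lambda$, and $C$ depends only on $\lambda$. Then with probability at least $1-\exp(-n^{1/4})$, any $r$-round algorithm violates budget $k$ or has maximum load greater than $L$.

**Proof.** By Definition 5.5,
$$x\le\ln(6k)+(dq+1)\Big(\ln\frac{dq+1}\gamma+\frac{6k}{1-\lambda}\Big)+(d+1)(q+1)\ln(8d).$$
Under the first hypothesis, take $d=\lfloor k\rfloor$, so that $x\le dL\ln L+O_k(L)$. Under the second, take $d=\lceil2k\rceil$, so that $\gamma\ge1/2$ and $x=O((kL)^3)$. In both cases, Lemma 5.11 gives
$$p_0\,e^{-\Lambda(qN_r)}\ge n^{-1/4}.$$
In particular, $\Delta_r\le n$, and Lemma 5.10 applies whenever $N\le qN_r$ and $p\ge p_0$. Moreover, a subtree with at most $qN_r$ nodes has a repeated label with probability at most
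$$\frac{(qN_r)^2}{\gamma n}\le\frac{e^{\Lambda(qN_r)}}n\le n^{-3/4}\le p_0.$$
We distinguish the two cases of Lemma 5.8.

Suppose that a ball $b$ drops out in phase $s_i$ with probability more than $\eta_{s_i}\ge2p_0$. Then the injective labelings of $V_{s_i}(b)$ under which it drops out have probability at least $\eta_{s_i}/2$. For these labelings, reason (ii) applies, so $i<r$. By Lemma 5.10, with the stated probability the budget is violated or there are at least $\eta_{s_i}e^{-\Lambda(N_i)}n/4$ disjoint undisturbed copies. By Lemma 5.9, the image of $b$ in each copy makes at least $\Delta_{i+1}$ probes. These are at least $5kn/4$ probes, so the budget is violated in this case too.

Suppose instead that a bin $v$ is overloaded with probability more than $\theta_S$. At most $M$ balls lie within distance $\rho_r=S$ of $v$. Hence some fixed balls $b_1,\dots,b_q$ are all clean and commit to $v$ with probability at least $2p_0$. Each view $V_{s_r}(b_j)$ contains $v$, so their union is a subtree with at most $qN_r$ nodes. Its injective labelings with this behavior have probability at least $p_0$. By Lemma 5.10, with the stated probability the budget is violated or there is an undisturbed copy. In the latter case, Lemma 5.9 shows that $q=L+1$ real balls commit to the same bin. $\square$

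Combining the bounds gives the main result.

**Theorem 5.13.**

**(a)** Fix $k>1$. For all $r\ge2$ such that $\ln^{(r)}n$ exceeds a sufficiently large constant, the least $L$ admitting an $(r,k,L)$-algorithm satisfies
$$\lfloor k\rfloor L\ln L=\ln^{(r)}n\pm O(L).$$
The constants do not depend on $r$. In particular, as $\ln^{(r)}n\to\infty$,
$$L=(1+o(1))\frac{\ln^{(r)}n}{\lfloor k\rfloor\ln^{(r+1)}n}.$$

**(b)** For all $k\ge k_0$ and $L\ge2$, the least $r$ admitting an $(r,k,L)$-algorithm is
$$\max\{\log^*n-\log^*(kL),0\}\pm O(1).$$
The constant does not depend on $k$ or $L$.

**Proof.** Part (a) follows from Theorem 4.3 and the first case of Theorem 5.12. The upper bound in (b) is Corollary 4.5. For the lower bound, add idle rounds to ensure $r\ge2$. If $r\le\log^*n-\log^*(kL)-C'$ for a large constant $C'$, then $\ln^{(r)}n\ge C(kL)^3$, and the second case of Theorem 5.12 applies. $\square$

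## 6 Algorithms without Address Forwarding

In $\mathcal A_c(w)$, as in the algorithm of [10] that uses $\omega(n)$ messages, coordinators direct balls to bins that these balls have not probed. In this section, we show that additional messages hardly help if balls can reach bins only through their own ports.

Suppose that each ball uses at most $\Delta$ ports. Isolated subtrees need not occur any more, so we work with the typical neighborhood instead. As before, $q=L+1$.

**Definition 6.1 (Poisson tree and rules).** In the *Poisson tree*, each ball has $\Delta$ neighbors, on ports $1,\dots,\Delta$. Each bin has a Poisson number of children with mean $\Delta$, each attached through a uniform port. Nodes carry independent uniform identities, and independent uniform reals for breaking ties. The root is either a ball or a bin.

In an *$s$-round rule*, each ball picks an incident edge or abstains, based on its neighborhood of radius $2s$. Let $\alpha$ be the probability that a root ball abstains. Let $\beta$ be the expected excess over $L$ of the number of picked edges at a root bin. The *cost* of the rule is $\alpha+4q\beta^{1/q}$.

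We use *mass transport*: for any local property of edges, the expected number of edges at the root with this property is the same for both kinds of root. This holds because, seen from one of its edges, a bin again has a Poisson number of further neighbors with mean $\Delta$.

**Lemma 6.2.** Let $s\ge1$, $0<\delta<1$, $B:=3L/\delta$, and $\theta:=(\delta/(12q))^q$. If some $s$-round rule has cost at most $\delta':=\delta\theta^{2B}/3$, then some $(s-1)$-round rule has cost at most $\delta$.

**Proof.** Condition on the neighborhood of radius $2s-1$ of a bin. Its edges are then picked independently, with probabilities $p_1\ge p_2\ge\dots$, which we pad with zeros. The bin *grants* the first $L$ edges. Let $t:=\sum_{i\ge q}p_i$, and let $\beta'$ be the conditional expected excess.

Split the indices into residue classes modulo $q$. In each class, the $p_i$ sum to at least $p_q+p_{2q}+\dots\ge t/q$. Considering the event that each class contains a picked edge, we get $\beta'\ge(1-e^{-t/q})^q$. For $t\le2q$, this is at least $(t/(3q))^q$. For $t>2q$, we have $\beta'\ge t-L\ge t/2$. Thus $t\le3q(\beta')^{1/q}+2\beta'$ in all cases. Since $\beta\le1$, Jensen's inequality gives $E[t]\le4q\beta^{1/q}$.

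By mass transport, a root ball picks an edge that is not granted with probability $E[t]$. So it has no granted edge with probability at most $\alpha+E[t]\le\delta'$.

Now condition on the neighborhood of radius $2s-2$ of a ball. Its edges are granted independently, with probabilities $u_1,\dots,u_\Delta$. The new rule picks the first edge with $u_j\ge1-\theta$, and abstains if there is none. The excess at a bin is at most its number of picked edges that are not granted. By mass transport, the expected excess is therefore at most $\theta$.

Mass transport also gives $E[\sum_ju_j]\le L$, so $\sum_ju_j>B$ has probability at most $L/B$. By concavity of the logarithm, $1-u\ge\theta^{2u}$ for $0\le u\le1-\theta$. Hence an abstaining ball with $\sum_ju_j\le B$ has no granted edge with conditional probability at least $\theta^{2B}$. The new cost is thus at most
$$L/B+\delta'\theta^{-2B}+4q\theta^{1/q}=\delta.\qquad\square$$

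The loss in this lemma does not depend on $\Delta$, which gives the following result.

**Theorem 6.3.** There are constants $c_0,C>0$ with the following property. Let $\Delta:=\lfloor n^{c_0/\log^*n}\rfloor$, and consider an algorithm without address forwarding that runs for $r\le\log^*n-\log^*L-C$ rounds. With probability at least $1-n^{-1/3}$, some ball uses more than $\Delta$ ports or the maximum load exceeds $L$.

**Proof.** Fix all randomness except the balls' ports. A ball that is about to use a port beyond $\Delta$ instead stops and commits to port 1. It suffices to show that this modified algorithm overloads a bin.

In the graph of the first $\Delta$ ports, the choice of a ball depends only on its neighborhood of radius $2r$. This defines an $r$-round rule with $\alpha=0$, where a ball that sees repeated identities picks port 1.

Under any 0-round rule, the number of picked edges at a root bin is Poisson with mean $1-\alpha$. If $\alpha\le1/2$, then $\beta\ge(1-e^{-1/(2q)})^q\ge(4q)^{-q}$. So every 0-round rule has cost more than $\delta_0:=1/3$.

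Let $\delta_s$ be the value $\delta'$ of Lemma 6.2 for $\delta=\delta_{s-1}$. Then every $r$-round rule has cost more than $\delta_r$. We have $q/\delta_s\le\exp(O((q/\delta_{s-1})^3))$. So for a large constant $C_1$, the numbers $z_s:=C_1(q/\delta_s)^4$ satisfy $z_s\le e^{z_{s-1}}$, and
$$\log^*(q/\delta_r)\le r+\log^*L+O(1).$$
For large $C$, our rule therefore has $\beta\ge(\delta_r/(4q))^q\ge1/\ln n$. The excess is at most the degree of the bin, whose second moment is at most $2\Delta^2$. By Cauchy–Schwarz, a root bin has load above $L$ with probability $p\ge\beta^2/(2\Delta^2)=n^{-o(1)}$.

To return to the real graph, take two independent uniform bins and explore their neighborhoods of radius $2r+1$ breadth first. By Chernoff's bound, all degrees are at most $2\Delta$ except with probability $1/n$. So at most $m:=2(2\Delta)^{2r+2}$ nodes are met. When a ball is expanded, its remaining ports lead to distinct uniform bins among those not yet expanded. When a bin is expanded, each ball not yet met is adjacent to it independently, through a uniform port, with probability $\Delta/(n-O(m))$.

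Each step is thus within total variation distance $O(m\Delta^2/n)$ of the corresponding step in two independent Poisson trees. This includes the chance of meeting a node twice. For small $c_0$, the total error is $O(m^2\Delta^2/n)\le n^{-1/2}$.

Consequently, the fraction of bins with load above $L$ has mean at least $p-n^{-1/2}$ and variance $O(n^{-1/2})$. By Chebyshev's inequality, it is zero with probability at most $n^{-1/2+o(1)}$. $\square$

For $L\ge2$, Corollary 4.5 with $k=k_0$ matches this bound up to an additive constant, using only $O(n)$ messages.
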